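\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{R}
\newcommand{\kbar}{\overline{k}}
\newcommand{\ksep}{k^s}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
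\newcommand{\Q}{{\mathbb Q}}

\title{The degree of irrationality of twisted quadrics and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \defi{degree of irrationality} of a variety is the least degree of a generically finite rational map from it onto projective space. It is a multiple of the \defi{index}, the greatest common divisor of the degrees of closed points. We prove that the two numbers are equal for every twisted form of a smooth quadric or a projective space, in every dimension and over every field, and for two more families of twisted flag varieties. We then list the values that occur over finite fields, local fields, number fields, and arbitrary fields.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $X$ be a variety of dimension $n$ over a field $k$. Its \defi{degree of irrationality} $\irr_k X$ is the least degree of a dominant rational map $X \dashrightarrow \PP^n_k$, and its \defi{index} $\ind X$ is the greatest common divisor of the degrees of its closed points. The index divides the degree of irrationality. For a conic the two agree: both are $1$ if there is a rational point, and both are $2$ if there is not. For surfaces they can already differ, as any nonrational cubic surface with a rational point shows.

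Bastianelli, De Poi, Ein, Lazarsfeld, and Ullery asked for a study of measures of irrationality over nonclosed fields \cite[Problem~4.8]{bdpelu}. In higher dimension the first varieties to examine are those that become a projective space or a smooth quadric over the separable closure. A twisted form of a quadric need not be a quadric. In general it is only a divisor in a Severi--Brauer variety, and its index can be any power of $2$.

\begin{theorem}
\label{thm:main}
Let $k$ be a field, and let $X$ be one of the following $k$-varieties:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item a form of $\PP^{N-1}$, with $N \ge 2$;
\item a form of a smooth quadric in $\PP^{N-1}$, with $N \ge 3$;
\item the twisted Grassmannian $\SB_2(A)$, where $A$ is a central simple $k$-algebra of degree $N \ge 3$ and period at most $2$;
\item the Weil restriction $\Res_{E/k}\SB(B)$, where $E/k$ is a separable quadratic field extension and $B$ is a central simple $E$-algebra of degree $N \ge 2$ whose corestriction to $k$ is split.
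\end{enumerate}
Then $\irr_k X = \ind X$. The degrees of dominant rational maps $X \dashrightarrow \PP^{\dim X}_k$ are exactly the positive multiples of $\ind X$.
\end{theorem}

Each $X$ comes with a division algebra, of degree $d$ say. The common value in the theorem is $d$ in cases (a) and (d), and $\max(1,d/2)$ in case (c). In case (b) it is $1$ if $X(k) \ne \emptyset$ and $\max(2,d)$ otherwise. Table~\ref{table:values} records which values occur over various kinds of fields.

The main case is (b). Treating the division algebra and the quadratic equation one after the other leads to maps of degree $2d$, and the difficulty is to remove the factor $2$. We do this by writing the quadratic form as $\beta(u,u)$ for a nonsymmetric bilinear form $\beta$. A vector in the kernel of $\beta$ is then isotropic for free.

The problem of \cite{bdpelu} is open-ended, and we answer it only for the families above. In particular, we do not determine the degree of irrationality of every twisted flag variety; see \S\ref{S:further}.

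%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Related work}

The closest earlier work is that of Logan, V\'arilly-Alvarado, and Zureick-Brown on del Pezzo surfaces \cite{lvz}. It covers cases (a) and (b) in dimension $2$, apart from two situations in characteristic $2$. These concern pointless forms of $\PP^1\times\PP^1$ with an inseparable quadratic point, for which the expected value $2$ is proved there only generically. Theorem~\ref{thm:main} gives this value in all such cases.

Saltman related the function field of $\SB(A)$ to the reduced norm hypersurface of $A$ \cite{saltman}, and Matzri showed that $\SB(A)$ is birational to a linear section of that hypersurface \cite{matzri}. Case (a) can be read off from this, and we claim no novelty for it. Proposition~\ref{prop:criterion} below is a general form of the same idea, arranged so that we can prescribe the direction of projection.

Forms of quadrics were studied by Tao under the name of involution varieties \cite{tao}. Krashen studied their indices and zero-cycles, together with those of $\SB_2(A)$, by relating zero-cycles to \'etale subalgebras \cite{krashen}. A related way of building maps to projective space, from sections of vector bundles, is used by Moretti for K3 surfaces \cite{moretti}.

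%%%%%%%%%%%%%%%%%%%%%
\subsection{Notation}

We fix an algebraic closure $\kbar$ of $k$, with separable closure $\ksep \subset \kbar$. Varieties are geometrically integral. A \defi{form} of a $\ksep$-variety $Y$ is a $k$-variety $X$ with $X_{\ksep} \cong Y$. We write $\PP(V)$ for the space of lines in $V$, and we identify a vector space with the affine space it defines. For a central simple algebra $A$, the variety of right ideals of reduced dimension $j$ is $\SB_j(A)$, and $\SB(A)=\SB_1(A)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Degree of Irrationality}

\begin{lemma}
\label{lemma:basics}
Let $X$ be a $k$-variety of dimension $n \ge 1$, and let $\varphi\colon X \dashrightarrow \PP^n_k$ be dominant of degree $\delta$.
\begin{enumerate}[leftmargin=*]
\item If $k$ is infinite, then $\ind X$ divides $\delta$.
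\item Every positive multiple of $\delta$ is the degree of a dominant rational map $X \dashrightarrow \PP^n_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are dense open sets $X' \subset X$ and $W \subset \PP^n_k$ such that $\varphi\colon X' \to W$ is finite and locally free of rank $\delta$. If $k$ is infinite, then $W$ has a $k$-point, and the fibre over it is a zero-cycle of degree $\delta$ on $X$. This proves (1). For (2), compose $\varphi$ with the map that raises one affine coordinate to a power.
\end{proof}

All our upper bounds come from the next result. An \defi{affine subbundle of codimension $c$} of a trivial vector bundle is a closed subscheme that is defined, locally on the base, by $c$ affine-linear equations whose linear parts are independent at every point.

\begin{proposition}
\label{prop:criterion}
Let $k$ be infinite, let $X$ be a $k$-variety of dimension $n$, and let $M$ be a finite-dimensional $k$-vector space. Let $X^\circ \subset X$ be dense and open, and let $I \subset X^\circ \times M$ be an affine subbundle of codimension $n+1$. Assume the following.
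\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The projection $I_{\kbar} \to M_{\kbar}$ is birational onto its image.
\item There are a polynomial $\Delta \in \kbar[M]$ vanishing on this image, a $k$-rational vector $e \in M$, and a constant $c \in \kbar^\times$ such that
\[
\Delta(m+te) = c\,t^{\delta} + (\text{terms of lower degree in } t)
\qquad \text{for all } m \in M_{\kbar}.
\]
\end{enumerate}
Then $\irr_k X \le \delta$.
\end{proposition}

\begin{proof}
By (i), the projection to $M_{\kbar}$ is an immersion on some dense open set $I^\circ \subset I_{\kbar}$. For $x \in X^\circ$ and $\mu = (m_0,\dots,m_n) \in M^{n+1}$, consider the condition
\begin{equation}
\label{eq:system}
m_0 + s_1m_1 + \dots + s_nm_n + te \in I_x .
\end{equation}
This is a system of $n+1$ linear equations in the $n+1$ unknowns $(s_1,\dots,s_n,t)$. Let $\Omega \subset (X^\circ \times M^{n+1})_{\kbar}$ be the open set on which the system is nonsingular and its solution gives a point of $I^\circ$.

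We claim that $\Omega$ is not empty. Choose $(x,m_0) \in I^\circ(\kbar)$. By (ii), the polynomial $\Delta$ does not vanish identically on the line $m_0 + te$, so $e$ is not parallel to $I_x$. We can therefore choose $m_1,\dots,m_n$ so that, together with $e$, they span a complement to the direction space of $I_x$. The system \eqref{eq:system} is then nonsingular with solution $0$, which proves the claim.

The image of $\Omega$ in $M^{n+1}_{\kbar}$ is open and nonempty. Since $k$ is infinite, it contains a $k$-rational point $\mu$. For this $\mu$, solving \eqref{eq:system} defines a rational map $\varphi\colon X \dashrightarrow \A^{n+1}_k$ over $k$. Write $m(x)$ for the corresponding point of $I_x$. On a dense open set, $x \mapsto (x,m(x))$ is a section of $I^\circ$, and so $x \mapsto m(x)$ is an immersion. This map factors through $\varphi$. Hence $\varphi$ is birational onto a geometrically integral hypersurface $\{h = 0\} \subset \A^{n+1}_k$.

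Over $\kbar$, the irreducible polynomial $h$ divides $\Delta(m_0 + \sum s_im_i + te)$. As a polynomial in $t$, the latter has degree $\delta$ and constant leading coefficient. So $h$ also has constant leading coefficient in $t$, and $1 \le \deg_t h \le \delta$. Forgetting $t$ gives a dominant map $\{h=0\} \to \A^n_k$ of degree $\deg_t h$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Background Material on Twisted Forms}

%%%%%%%%%%%%%%
\subsubsection{Twisted vector spaces}
\label{sss:twisted}

Let $K/k$ be a finite Galois extension with group $G$, and let $a \in Z^2(G,K^\times)$.

\begin{definition}
An \defi{$a$-space} is a finite-dimensional $K$-vector space $V$ with a $\sigma$-semilinear bijection $\rho_\sigma$ for each $\sigma \in G$, such that $\rho_\sigma\rho_\tau = a(\sigma,\tau)\rho_{\sigma\tau}$.
\end{definition}

The following facts are standard consequences of Galois descent and the theory of crossed products; see \cite{gs,pierce}.

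The tensor product of an $a$-space and an $a'$-space is an $aa'$-space, and the dual of an $a$-space is an $a^{-1}$-space. A $1$-space $W$ equals $W^G \otimes_k K$, and taking invariants is exact on $1$-spaces. We call the elements of $W^G$ \defi{rational}. They are Zariski dense in $W$ when $k$ is infinite.

The $a$-spaces are the finitely generated modules over the crossed product algebra of $a$, which is central simple over $k$. Up to isomorphism there is thus a unique simple $a$-space $U$, and every nonzero $a$-space decomposes into $a$-spaces as
\begin{equation}
\label{eq:split}
V = U \oplus V', \qquad d := \dim_K U, \qquad N := \dim_K V,
\end{equation}
where $V'$ is a sum of copies of $U$. In particular $d \mid N$. The algebra $A = \End_K(V)^G$ is central simple of degree $N$ and index $d$. The Grassmannian of $j$-dimensional subspaces of $V$ descends to $\SB_j(A)$.

Every central simple $k$-algebra split by $K$ arises in this way, and so does every semilinear action of $G$ on a projective space over $K$. The algebra $A$ has period at most $2$ if and only if there is a one-dimensional $a^2$-space $\Lambda$. In that case $d$ is a power of $2$, and the alternating forms $U \times U \to \Lambda$ make up a $1$-space $\Alt(U,\Lambda)$.

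%%%%%%%%%%%%%%
\subsubsection{Degrees of closed points}

\begin{lemma}
\label{lemma:points}
Let $A$ be a central simple $k$-algebra of index $d$, and let $L/k$ be a finite extension. If $\SB_j(A)$ has an $L$-point, then $d$ divides $j\,[L:k]$.
\end{lemma}

\begin{proof}
The index of $A_L$ divides $j$ \cite[Proposition~1.17]{kmrt}, and $d$ divides $[L:k]$ times the index of $A_L$ \cite[\S13.4]{pierce}.
\end{proof}

%%%%%%%%%%%%%%
\subsubsection{Forms of quadrics}

\begin{lemma}
\label{lemma:quadric}
Let $X$ be a form of a smooth quadric in $\PP^{N-1}$, with $N \ge 3$. For suitable $K$ and $a$, there are an $a$-space $V$ of dimension $N$, a one-dimensional $a^2$-space $\Lambda$, and a rational quadratic form $q \in \Sym^2(V^*) \otimes \Lambda$ such that $X$ is the descent of $\{q=0\} \subset \PP(V)$.
\end{lemma}

\begin{proof}
Choose $K/k$ finite and Galois so that $X_K$ is a quadric in some $\PP(V)$. The anticanonical class of $X_K$ is $N-2$ times the hyperplane class, and $\Pic X_K$ is torsion-free. So $G$ fixes the hyperplane class. Since $V^*$ is the full space of sections of this class, the action of $G$ on $X_K$ extends to $\PP(V)$. This makes $V$ an $a$-space for some $a$. The quadratic forms vanishing on $X_K$ span a stable line in $\Sym^2(V^*)$, and we take $\Lambda$ to be its dual.
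\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}

Over a finite field, all central simple algebras are split and all quadrics of positive dimension have rational points. Each $X$ in the theorem is then rational and has index $1$, and Lemma~\ref{lemma:basics}(2) finishes the proof.

From now on $k$ is infinite. In each case we name an integer $\delta$, show that it divides the degree of every closed point, and show that $\irr_k X \le \delta$. Since $\delta \mid \ind X \mid \irr_k X$ by Lemma~\ref{lemma:basics}(1), all three numbers are then equal. The last sentence of the theorem follows from the same lemma.
\medskip

\noindent \underline{\defi{Case (a): projective spaces}}.
Here $X$ is the descent of $\PP(V)$, with $V$ as in \eqref{eq:split}. By Lemma~\ref{lemma:points}, every closed point has degree divisible by $d$.

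Write vectors of $V$ as $x = u + x'$ with $u \in U$ and $x' \in V'$, and let $X^\circ$ be the open set where $u \ne 0$. Put
\[
M = \bigl(\Hom(U,V') \oplus \End(U)\bigr)^G,
\qquad
I_x = \{(w,\beta) : wu = x',\ \beta u = 0\}.
\]
These are $N = \dim X + 1$ independent affine-linear conditions. They are compatible with $G$, so they define an affine subbundle $I$ over $k$. At a general point of $I$ the kernel of $\beta$ is the line spanned by $u$. Thus $(w,\beta) \mapsto [u+wu]$ recovers the point of $X$, and condition (i) of Proposition~\ref{prop:criterion} holds. Condition (ii) holds with $\Delta = \det\beta$, $e = (0,\mathrm{id}_U)$, and $\delta = d$. Hence $\irr_k X = \ind X = d$.
\medskip

\noindent \underline{\defi{Case (b): quadrics}}.
Take $V$, $\Lambda$, and $q$ from Lemma~\ref{lemma:quadric}, and decompose $V$ as in \eqref{eq:split}.

If $d = 1$, then $X$ is a quadric in $\PP^{N-1}_k$. If it has a rational point, it is rational. If it has none, then all its closed points have even degree by Springer's theorem \cite[Corollary~18.5]{ekm}, and projection from a $k$-point of $\PP^{N-1}_k$ has degree $2$.

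Now suppose that $d > 1$, so that $d$ is even. Since $X$ lies in a Severi--Brauer variety of index $d$, every closed point has degree divisible by $d$. We must construct a map of degree at most $d$.

The map from $\Lambda$-valued bilinear forms on $V$ to $\Lambda$-valued quadratic forms is a surjection of $1$-spaces, in every characteristic. So there is a rational bilinear form $g$ with $g(x,x) = q(x)$. Let $b(x,y) = g(x,y)+g(y,x)$ be the polar form of $q$. Put
\[
M = \bigl(\Hom(U,V') \oplus \Alt(U,\Lambda)\bigr)^G .
\]
To each point $m = (w,\omega)$ of $M$ we attach the bilinear form on $U$ given by
\[
\beta_m(v_1,v_2) = g(v_1+wv_1,\ v_2+wv_2) + \omega(v_1,v_2).
\]
It satisfies $\beta_m(v,v) = q(v+wv)$.

Let $X^\circ \subset X$ be the open set of points $[x] = [u+x']$ with $u \neq 0$. Define $I \subset X^\circ \times M$ by the equations
\begin{equation}
\label{eq:incidence}
wu = x',
\qquad
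g(x,\ v+wv) + \omega(u,v) = 0 \quad \text{for all } v \in U .
\end{equation}
They are affine-linear in $(w,\omega)$ and compatible with $G$. Given the first equation, the second says that $\beta_m(u,\cdot\,) = 0$.

\begin{lemma}
\label{lemma:bundle}
The scheme $I$ is an affine subbundle of codimension $N-1 = \dim X+1$.
\end{lemma}

\begin{proof}
We may work over $\kbar$. Locally on $X^\circ$, complete $u$ to a basis $u,v_2,\dots,v_d$ of $U$. For $v = u$, the left side of the second equation in \eqref{eq:incidence} is $q(x) + g(x,wu-x')$. Since $q(x) = 0$, this equation follows from the first. There remain $(N-d)+(d-1)$ equations, with linear part
\[
(w,\omega) \longmapsto \Bigl(wu,\ \bigl(g(x,wv_i)+\omega(u,v_i)\bigr)_{2 \le i \le d}\Bigr).
\]
This map is surjective, because $wu$ and the values $\omega(u,v_i)$ can be prescribed independently.
\end{proof}

\begin{lemma}
\label{lemma:rank}
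At some geometric point of $I$, the form $\beta_m$ has rank exactly $d-1$.
\end{lemma}

\begin{proof}
Work over $\kbar$, trivialize $\Lambda$, and fix a point $[x] = [u+x']$ of $X^\circ$. We first choose $w$ with $wu = x'$ such that the linear form
\[
\ell(v) = b(x,\ v+wv)
\]
on $U$ is not zero. Start with any $w$ satisfying $wu = x'$, and suppose that $\ell = 0$. The smoothness of $X$ gives $b(x,\cdot\,) \ne 0$, and $V$ is the direct sum of $V'$ and the graph of $w$. So $b(x,y) \ne 0$ for some $y \in V'$. As $d \ge 2$, there is a map $U \to V'$ that kills $u$ and has image $\kbar y$. Adding it to $w$ makes $\ell$ nonzero.

Next choose $\omega$ so that $m = (w,\omega) \in I_x$; the proof of Lemma~\ref{lemma:bundle} shows that this is possible. Since $\beta_m(u,\cdot\,)=0$, we have
\[
\beta_m(v,u) = \beta_m(v,u) + \beta_m(u,v) = \ell(v)
\qquad \text{for all } v \in U.
\]
In particular $\ell(u) = 0$. Choose a basis $u,v_2,\dots,v_d$ of $U$ whose first $d-1$ vectors span $\ker\ell$. Because $d-2$ is even, there is an alternating form $\eta$ that has $u$ and $v_d$ in its radical and is nondegenerate on the span of $v_2,\dots,v_{d-1}$.

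For every scalar $z$, the point $(w,\omega+z\eta)$ lies in $I_x$, and its bilinear form is $\beta_m+z\eta$. Consider the minor of this form with rows $v_2,\dots,v_d$ and columns $u,v_2,\dots,v_{d-1}$. Its first column is $(0,\dots,0,\ell(v_d))$, so it equals
\[
\pm\,\ell(v_d)\,\det\bigl(\beta_m(v_i,v_j)+z\,\eta(v_i,v_j)\bigr)_{2 \le i,j \le d-1}.
\]
This is a nonzero polynomial in $z$. (When $d=2$, the determinant is empty and equals $1$.) Hence the rank is $d-1$ for general $z$.
\end{proof}

We now check the hypotheses of Proposition~\ref{prop:criterion}. The form $\beta_m$ has rank at most $d-1$ everywhere on $I$. By Lemmas~\ref{lemma:bundle} and~\ref{lemma:rank}, the scheme $I_{\kbar}$ is integral and the rank equals $d-1$ on a dense open subset. On the locus in $M_{\kbar}$ where the rank is $d-1$, the left kernel of $\beta_m$ is a line $[u]$ that depends regularly on $m$. The morphism $m \mapsto [u+wu]$ then recovers the point of $X$. This proves (i).

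For (ii), take $\Delta(m) = \det\beta_m$, computed in fixed bases of $U$ and $\Lambda$. Since $d$ is even and $k$ is infinite, there is a rational nondegenerate form $\omega_0 \in \Alt(U,\Lambda)$. With $e = (0,\omega_0)$ we get
\[
\Delta(m+te) = \det(\beta_m+t\omega_0) = (\det\omega_0)\,t^d + (\text{terms of lower degree in } t).
\]
Therefore $\irr_k X \le d$, and so $\irr_k X = \ind X = d$.

\begin{remark}
The entries of $\beta_m$ are quadratic in $w$, so the total degree of $\Delta$ can be as large as $2d$. We save the factor $2$ by projecting in a direction that moves only $\omega$.
\end{remark}

\noindent \underline{\defi{Case (c): Grassmannians of planes}}.
Write $A = \End_K(V)^G$, with $V$ as in \eqref{eq:split}. If $d = 1$, then $X$ is a Grassmannian and hence rational. Otherwise $d$ is even, and Lemma~\ref{lemma:points} shows that every closed point has degree divisible by $d/2$.

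Choose a one-dimensional $a^2$-space $\Lambda$, and define $M$ and $e = (0,\omega_0)$ as in case (b). Let $X^\circ$ be the open set of planes $P \subset V$ that project isomorphically onto a plane $P_0 \subset U$. Let $I_P$ consist of the pairs $(w,\omega)$ such that $P$ lies in the graph of $w$ and $P_0$ lies in the radical of $\omega$. This defines an affine subbundle of codimension
\[
2(N-d) + \binom{d}{2}-\binom{d-2}{2} = 2N-3 = \dim X+1 .
\]
Since $d-2$ is even, the radical of $\omega$ is exactly $P_0$ at a general point of $I$. There $P$ is the graph of $w$ over this radical, so (i) holds. Condition (ii) holds with $\Delta$ the Pfaffian of $\omega$ and $\delta = d/2$. Hence $\irr_k X = \ind X = d/2$.
\medskip

\noindent \underline{\defi{Case (d): Weil restrictions}}.
Let $D$ be the division algebra Brauer equivalent to $B$, and let $d$ be its degree. If $X$ has a point over a finite extension $L/k$, then each field factor of $E \otimes_k L$ splits $D$, and so has degree over $E$ divisible by $d$. These degrees add up to $[L:k]$. Thus every closed point of $X$ has degree divisible by $d$.

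The open set $X^\circ$ of case (a) is a vector bundle over the descent of $\PP(U)$. Applied over $E$, this shows that $\SB(B)$ is birational to the product of $\SB(D)$ and an affine space. Weil restriction preserves open immersions, products, and affine spaces. For the upper bound we may therefore assume that $B = D$, and also that $d \ge 2$.

Since the corestriction of $D$ is split, $D$ has an involution $\tau$ that restricts to the nontrivial automorphism of $E/k$ \cite[Theorem~3.1]{kmrt}. Let $M$ be the $k$-vector space of elements fixed by $\tau$. For a commutative $k$-algebra $R$, a point of $X(R)$ is a right ideal $J \subset D \otimes_k R$ of reduced dimension $1$. Define $I \subset X \times M$ by the condition $mJ = 0$.

Over $\kbar$, the algebra $D \otimes_k \kbar$ is $\End(U) \times \End(U)^{\mathrm{op}}$ for a $d$-dimensional space $U$, and $\tau$ exchanges the factors. Thus $M_{\kbar} = \End(U)$ and $X_{\kbar} = \PP(U) \times \PP(U^*)$, and
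\[
I_{([u],[\lambda])} = \{m \in \End(U) : mu = 0,\ \lambda \circ m = 0\}.
\]
This has codimension $2d-1 = \dim X+1$. A general such $m$ has rank $d-1$, so its kernel and image determine $[u]$ and $[\lambda]$. This gives (i). Condition (ii) holds with $\Delta = \det$, $e = 1$, and $\delta = d$. Hence $\irr_k X = \ind X = d$.
\qed
\medskip

It remains to list the values that occur. Over a nonarchimedean local field or a number field, period equals index and every index occurs \cite[Chapters~17 and~18]{pierce}. Over suitable fields, tensor products of quaternion algebras give division algebras of period $2$ and of any degree $2^i \ge 2$. This accounts for cases (a) and (c).

In case (b), any algebra of degree $N$ and period at most $2$ over an infinite field occurs, because a general rational element of $\Sym^2(V^*)\otimes\Lambda$ defines a smooth quadric. If $N$ is odd, then $d = 1$, and the value $2$ occurs exactly when there is a smooth quadric without rational points. Over a nonarchimedean local field this happens only for $N = 3$, while over $\Q$ a sum of squares works for every $N$.

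In case (d), corestriction is injective on the Brauer group of a nonarchimedean local field, so $d=1$ there. Over a number field, choose a finite place of $k$ that splits in $E$. The class with invariants $1/d$ and $-1/d$ at the two places above it, and $0$ elsewhere, has index $d$ and trivial corestriction.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc}
\toprule
\textbf{Case} & \textbf{Finite} & \textbf{Local} & \textbf{Number} & \textbf{Arbitrary} \\
\midrule
(a) & 1 & divisors of $N$ & divisors of $N$ & divisors of $N$ \\
(b), $N=3$ & 1 & 1, 2 & 1, 2 & 1, 2 \\
(b), $N\ge5$ odd & 1 & 1 & 1, 2 & 1, 2 \\
(b), $N$ even & 1 & 1, 2 & 1, 2 & $2^i$ dividing $N$ \\
(c), $N$ odd & 1 & 1 & 1 & 1 \\
(c), $N$ even & 1 & 1 & 1 & $2^i$ dividing $N/2$ \\
(d) & 1 & 1 & divisors of $N$ & divisors of $N$ \\
\bottomrule
\end{tabular}
\medskip
\caption{The values of $\irr_k X$ that occur over at least one field of each type. Local fields are nonarchimedean, and $i \ge 0$.}
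\label{table:values}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Possible further work}
\label{S:further}

We close with two questions that our method leaves open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Other Flag Varieties}

The formula $\irr_k X = \ind X$ cannot hold for all twisted flag varieties. Parimala constructed one that has index $1$ and no rational point \cite{parimala}, and such a variety is not rational. One can ask instead whether $\irr_k X$ always equals the least degree of a closed point. A first test is $\SB_4(A)$ for a division algebra $A$ of degree $8$ with a quadratic subfield. This variety has quadratic points, but we do not know whether it is birational to a double cover of $\PP^{16}_k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Products}

By case (b), a product of two conics with a common quadratic splitting field has degree of irrationality at most $2$. We do not know whether the same is true for three conics. Nor do we know whether a product of two Severi--Brauer surfaces with a common cubic splitting field has degree of irrationality at most $3$.

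\end{document}
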